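\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Face potentials and duality for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Krushkal's duality theorem,
$P_G(X,Y,A,B)=P_{G^*}(Y,X,B,A)$, for cellulations of closed orientable surfaces.
When a $2$-chain is regarded as a function on the vertices of the dual graph, the
homological part of the theorem becomes a single application of the rank-nullity
formula. Relative homology, exact sequences and Poincar\'e-Lefschetz duality are
not needed. The same point of view proves the refined duality for the polynomial
whose coefficients are subgroups of the first homology of the surface.
\end{abstract}

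\maketitle

\section{Introduction}

Passing from a plane graph to its dual interchanges the two variables of the Tutte
polynomial. V.~Krushkal \cite{K} found a counterpart of this symmetry in every
genus. He associated a polynomial $P_G(X,Y,A,B)$ to a graph $G$ in a closed
orientable surface $\Sigma$, and the main theorem of his paper
\cite[Theorem 3.1]{K} asserts that
\begin{equation}\label{intro duality}
P_G(X,Y,A,B)\;=\;P_{G^*}(Y,X,B,A)
\end{equation}
whenever $G$ is a cellulation and $G^*$ is its dual. This relation implies duality
formulas for the polynomials of Bollob\'as-Riordan and of Las Vergnas, see
\cite{K, ACEMS}.

The symmetry between $A$ and $B$ can be read off from a picture. The substance of
(\ref{intro duality}) is the symmetry between $X$ and $Y$: for a subgraph
$H\subset G$, the exponent of $X$ counts connected components, while the exponent
of $Y$ is the dimension of the kernel of $H_1(H)\to H_1(\Sigma)$. The proofs given
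by Krushkal and by Krushkal and D.~Renardy \cite{KR} compute this dimension from the
long exact sequence of a pair and Poincar\'e-Lefschetz duality. The shortest
treatment we know is that of C.~Butler \cite{Bu}. He takes a count of components as
the definition of the exponent of $Y$. To return to Krushkal's polynomial he quotes
a lemma of \cite{ACEMS}, which is again proved using the exact sequence and the
relative group $H_2(\Sigma,H)$.

In this paper the kernel is written down directly. A $2$-chain assigns a number, or
{\em potential}, to each face, and its boundary records the jumps of the potential
across the edges. The boundary lies in $H$ exactly when there is no jump across the
other edges, that is, when the potential is constant on each component of the
complementary subgraph of $G^*$. Counting such potentials gives the theorem. All
that is used from algebraic topology is that $H_1(\Sigma)$ consists of cycles
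modulo boundaries of faces.

The ingredients are not new. The correspondence between boundaries in $G$ and cuts
in $G^*$ is classical (cf.\ \cite{Ed}), and N.~Delfosse and G.~Z\'emor \cite{DZ}
used it, modulo $2$, for the same dimension count in their work on percolation. Our
contribution is the resulting short and self-contained proof of
(\ref{intro duality}) and of its refinement \cite[Lemma 5.1]{K}.

Section \ref{definitions} recalls the definitions of $P_G$ and $G^*$. The relation
(\ref{intro duality}) is proved in section \ref{duality}, and the proof is compared
with earlier ones in section \ref{prior}. Section \ref{general}, which is not needed
for (\ref{intro duality}), treats the refinement.

\section{Graphs on surfaces and their polynomial}\label{definitions}

Throughout, $\Sigma$ is a closed oriented surface, possibly disconnected. Graphs are
finite and may have loops and multiple edges. The notation $H\subset G$ means that
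$H$ is a spanning subgraph of $G$, and $c(H)$ is the number of its components. The
genus of a compact surface is the sum of the genera of its components, with the
boundary circles capped off. Homology has real coefficients unless stated otherwise.

\begin{definition}[\cite{K}]\label{def}
Let $G$ be a graph in $\Sigma$. For $H\subset G$, let $s(H)$ be twice the genus of a
regular neighborhood of $H$, let $s^{\perp}(H)$ be twice the genus of the closure of
the complement of this neighborhood, and let
$$k(H)\;=\;\dim\,\ker\,\big(i_*\colon H_1(H)\longrightarrow H_1(\Sigma)\big),$$
where $i$ is the inclusion. The {\em Krushkal polynomial} of $G$ is
\begin{equation}\label{polynomial}
P_G(X,Y,A,B)\;=\;\sum_{H\subset G}X^{c(H)-c(G)}\;Y^{k(H)}\;A^{s(H)/2}\;
B^{s^{\perp}(H)/2}.
\end{equation}
\end{definition}

The graph $G$ is a {\em cellulation} if its faces, the components of
$\Sigma\smallsetminus G$, are open disks. We recall the usual construction of its
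dual (cf.\ \cite{EM}). Thicken the vertices of $G$ to disks and the edges to
rectangles. What remains of each face is a disk, so $\Sigma$ is tiled by
{\em vertex disks}, {\em face disks} and {\em rectangles}. Each rectangle has two
opposite sides on vertex disks and the other two on face disks. An edge $e$ of $G$
runs through its rectangle and joins centers of vertex disks. The dual edge $e^*$
crosses the same rectangle in the other direction and joins centers of face disks.
The centers of the face disks and the edges $e^*$ form the graph $G^*$. The two kinds
of disks play symmetric roles, so $G^*$ is a cellulation whose dual is $G$.

We compute $H_1(\Sigma)$ cellularly \cite[Theorem 2.35]{H}: it is the space of
$1$-cycles of $G$ modulo the boundaries of $2$-chains. A $2$-chain is a function
$\varphi$ on the faces of $G$, in other words on the vertices of $G^*$. Direct the
edges of $G$ arbitrarily. Let $e^*_+$ be the face on the left of $e$ and $e^*_-$ the
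face on its right; these are the endpoints of $e^*$, and they may coincide. The
oriented boundary of a face traverses $e$ forwards if the face is on the left and
backwards if it is on the right (in both directions if it is on both sides). Thus
\begin{equation}\label{boundary}
\partial\varphi\;=\;\sum_{e}\big(\varphi(e^*_+)-\varphi(e^*_-)\big)\,e .
\end{equation}

\section{Duality}\label{duality}

\begin{theorem}[Krushkal]\label{main}
For every cellulation $G$ of a closed orientable surface,
$$P_G(X,Y,A,B)\;=\;P_{G^*}(Y,X,B,A).$$
\end{theorem}

\begin{proof}
For $H\subset G$, let $H^*\subset G^*$ have the edges $e^*$ with $e\notin H$. The
map $H\mapsto H^*$ is a bijection, and $(H^*)^*=H$. We claim that
\begin{equation}\label{claim}
s^{\perp}(H)=s(H^*),\qquad k(H)=c(H^*)-c(G^*).
\end{equation}

The vertex disks and the rectangles of the edges of $H$ form a regular neighborhood
of $H$. The remaining tiles are the face disks and the rectangles of the edges of
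$H^*$, and they form a regular neighborhood of $H^*$. This is the first equality.

Since $H$ has no $2$-cells, $\ker i_*$ consists of the boundaries $\partial\varphi$
that are supported in $H$. By (\ref{boundary}), $\partial\varphi$ is supported in $H$
if and only if $\varphi$ has equal values at the two ends of every edge of $H^*$,
that is, $\varphi$ is constant on each component of $H^*$. These functions form a
space $U$ of dimension $c(H^*)$, and $\ker i_*=\partial U$. Again by
(\ref{boundary}), $\partial\varphi=0$ if and only if $\varphi$ is constant on each
component of $G^*$, and these functions form a subspace of $U$ of dimension
$c(G^*)$. The rank-nullity formula for $\partial|_U$ is the second equality.

Applied to $H^*\subset G^*$, (\ref{claim}) gives $s^{\perp}(H^*)=s(H)$ and
$k(H^*)=c(H)-c(G)$. Therefore the term of $H$ in (\ref{polynomial}) equals
$$Y^{c(H^*)-c(G^*)}\;X^{k(H^*)}\;B^{s(H^*)/2}\;A^{s^{\perp}(H^*)/2},$$
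which is the term of $H^*$ in $P_{G^*}(Y,X,B,A)$.
\end{proof}

For example, let $H$ consist of two disjoint parallel essential loops $a,b$ on the
torus. Complete it to a cellulation $G$ by joining the two vertices across each of
the two complementary annuli. There are two faces $f_1,f_2$, and $H^*$ has one loop
at each of them, so $U$ contains all potentials. With suitable directions,
$\partial\varphi=(\varphi(f_1)-\varphi(f_2))(a-b)$. Hence $k(H)=2-1=1$, although
neither loop bounds on its own. The matching terms on the two sides of the theorem
are both $XY$.

\medskip

{\bf Remark.} The proof works over any field. Over ${\mathbb Z}/2$, formula
(\ref{boundary}) requires no orientation. So if $k$ is defined over ${\mathbb Z}/2$
and twice the genus is replaced by the Euler genus, the same proof gives Butler's
extension \cite{Bu} of the theorem to non-orientable surfaces.

\subsection{Prior proofs and related arguments}\label{prior}

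The correspondence $H\mapsto H^*$, the reduction to (\ref{claim}) and the argument
for its first equality are Krushkal's. The simplification concerns the second
equality. Writing ${\mathcal H},{\mathcal H}^*$ for the two complementary
neighborhoods, \cite{K} obtains it from three facts: the exact sequence
$$0\longrightarrow H_2(\Sigma)\longrightarrow H_2(\Sigma,{\mathcal H})
\longrightarrow H_1({\mathcal H})\longrightarrow H_1(\Sigma),$$
the Poincar\'e-Lefschetz isomorphism
$H_2(\Sigma,{\mathcal H})\cong H^0({\mathcal H}^*)$, and the equalities
$\dim H_2(\Sigma)=c(\Sigma)=c(G^*)$. The same route is taken in higher dimensions in
\cite{KR}. In \cite[Lemma 4.1]{ACEMS}, on which \cite{Bu} relies, the isomorphism
appears as the statement that $\dim H_2(\Sigma,H)=c(\Sigma\smallsetminus H)$. None of
these facts is assumed above. What they contribute is visible on the level of
chains, and formula (\ref{boundary}) replaces all three. Both \cite{K} and \cite{Bu}
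also mention, without details, that an induction on the edges is possible. No
induction or case distinction is needed here.

The closest precedent for our count is \cite[Section 4.1]{DZ}. There the dimension
of the space of mod $2$ boundaries supported in a subgraph is expressed as a
difference of ranks of two incidence matrices, for connected tilings without loops or
multiple edges. Our second step is that count with signs, carried out on potentials
so that no matrix ranks have to be evaluated. The correspondence between dual cuts
and null-homologous cycles is also described informally in \cite[Section 1]{ACEMS}.
For cell decompositions of spheres, where the variables $A,B$ do not appear,
Krushkal and Renardy \cite{KR} give a proof of duality from the adjointness of the
boundary maps, following \cite[Proposition 6.1]{DKM}.

\section{The intersection form and the refined polynomial}\label{general}

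In this section the coefficient ring $R$ is ${\mathbb R}$ or ${\mathbb Z}$. Let
$V(H)$ be the image of $H_1(H;R)$ in $H_1(\Sigma;R)$, and let $V(H)^{\perp}$ be the
set of classes having zero intersection number with all of $V(H)$. Introducing a
formal variable $[V]$ for each subgroup $V$, Krushkal defines
$$\widetilde P_G(X,Y)\;=\;\sum_{H\subset G}[V(H)]\;X^{c(H)-c(G)}\;Y^{k(H)}.$$
The following is \cite[Lemma 5.1]{K}, where it is proved using the Mayer-Vietoris
sequence. It too follows from (\ref{boundary}), now combined with the familiar
construction of a potential by summing along paths.

\begin{theorem}[Krushkal]\label{refined}
If $G$ is a cellulation and $H\subset G$, then $V(H^*)=V(H)^{\perp}$. Consequently,
the substitution $[V]\mapsto[V^{\perp}]$ takes $\widetilde P_G(X,Y)$ to
$\widetilde P_{G^*}(Y,X)$.
\end{theorem}

\begin{proof}
Let $e$ run from $e_-$ to $e_+$, and direct $e^*$ from $e^*_-$ to $e^*_+$. Then $e$
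crosses $e^*$ once, positively, and misses the other dual edges. Hence the
intersection number of cycles $z=\sum z_e\,e$ and $y=\sum y_e\,e^*$ is
$\sum z_ey_e$. A $2$-chain of the cellulation $G^*$ is a function $\psi$ on the
vertices of $G$. Since $e_-$ is on the left of $e^*$, formula (\ref{boundary}) for
$G^*$ reads
$$\partial\psi\;=\;\sum_e\big(\psi(e_-)-\psi(e_+)\big)\,e^*.$$

Represent a class $u\in H_1(\Sigma;R)$ by a cycle $y$ of $G^*$. Then $u\in V(H^*)$
if and only if $y-\partial\psi$ is supported in $H^*$ for some $\psi$, that is,
\begin{equation}\label{potential}
y_e\;=\;\psi(e_-)-\psi(e_+)\quad\text{for every edge $e$ of $H$.}
\end{equation}
On the other hand, $u\in V(H)^{\perp}$ if and only if
\begin{equation}\label{circulation}
\sum_e z_ey_e\;=\;0\quad\text{for every cycle $z$ of $H$.}
\end{equation}
If (\ref{potential}) holds, then in (\ref{circulation}) the coefficient of each
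value $\psi(v)$ vanishes, because $z$ is a cycle. Conversely, assume
(\ref{circulation}). Choose a root in each component of $H$, and let $\psi(v)$ be the
sum of the numbers $\pm y_e$ along a walk in $H$ from $v$ to the root, with the plus
sign for edges traversed forwards. By (\ref{circulation}) the sum does not depend on
the walk. Starting the walk from $e_-$ with the edge $e$ gives (\ref{potential}).

Thus $V(H^*)=V(H)^{\perp}$. The exponents of $X$ and $Y$ were matched in the proof of
theorem \ref{main}, and the second statement follows.
\end{proof}

{\bf Remark.} In \cite[Section 5]{K} the invariants $s(H)$ and $s^{\perp}(H)$ are
given a second definition, as the dimensions of $V/(V\cap V^{\perp})$ and
$V^{\perp}/(V\cap V^{\perp})$, where $V=V(H)$ and $R={\mathbb R}$. By theorem
\ref{refined}, applied to $H$ and to $H^*$, passing from $H$ to $H^*$ interchanges
$V$ and $V^{\perp}$. So theorem \ref{main} is proved for this definition as well,
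without using the equivalence of the two.

\end{document}
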